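\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Sharp Chaotic Kramers' Law:\\ When White Noise Predicts the Tipping Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a bistable system forced by fast chaos, with time-scale ratio $\epsilon^2$ and limiting noise intensity $\delta$. Deser, R\"omer, Boers and Kuehn proposed a chaotic Kramers' law for the exponent of the mean tipping time. Their outline of a proof suggests that $\epsilon$ must be exponentially small in $1/\delta$. For a class of forcings that includes the Lorenz-63 attractor, we prove that $\epsilon\ll\delta^{1/2}$ suffices. We also determine the prefactor. The ratio of the chaotic to the stochastic mean tipping time tends to one if $\epsilon\ll\delta^{3/2}$, and already for $\epsilon\ll\delta$ if the forcing is symmetric. Beyond these thresholds we find the leading correction, which is a third or fourth cumulant integrated along the instanton. None of the three conditions can be weakened within the class. The drift need not be a gradient, it may have kinks, and the instanton may be degenerate or non-unique.
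\end{abstract}

\begin{quotation}
\noindent\bfseries
Tipping times are often computed after replacing fast chaotic variability by Gaussian noise. Since tipping is rare, a small error in the statistics of the forcing can change the answer by a large factor. We determine how fast the chaos must be for the replacement to give the right exponent, and how much faster it must be to give the right mean waiting time.
\end{quotation}

\section{Introduction}

Hasselmann's program \cite{Hasselmann} replaces the fast, chaotic part of a climate model by white noise. Homogenization theory justifies this on bounded time intervals \cite{MS}. Tipping between two stable states, such as the on- and off-states of the Atlantic meridional overturning circulation (AMOC), takes exponentially long and is not covered by that theory. The replacement can even fail completely, because a bounded forcing that is too weak never causes tipping \cite{ANR}.

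Deser, R\"omer, Boers and Kuehn \cite{DRBK} considered a forcing with time scale $\epsilon^2$ and amplitude $\sqrt{2\delta}/\epsilon$. Their chaotic Kramers' law states that, for $\epsilon\ll\delta$, the mean tipping time has the same exponential order as for the limiting diffusion. Their derivation is an outline. It starts from weak convergence at fixed $\delta$, which suggests an exponentially small $\epsilon$, and it uses a conjectured approximate Markov property. They also conjecture that the prefactor changes by a factor between $e^{-2}$ and $e$, and they leave the analysis of the double limit open.

We carry out that analysis for hyperbolic forcings with exponential tails, including the pair of Lorenz systems used in \cite{DRBK}. We prove the law in the range $\epsilon\ll\delta^{1/2}$ and compare the two mean times directly. For the Lorenz forcing and $\epsilon\ll\delta$, the unknown factor in the prefactor is exactly one.

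Several earlier results are close to ours. At fixed forcing amplitude, $\epsilon^2\asymp\delta$, exponents of transition times follow from large deviations in averaging \cite{FW,BGTV}, which Kifer \cite{Kifer} developed for uniformly hyperbolic fast motion. Kushner \cite{Kushner} studied when such exponents for random forcing are close to the Gaussian ones. Finer asymptotics for chaotic forcing are known on bounded time intervals \cite{Bakhtin,DL,WG}. In physics, higher cumulants evaluated along the Gaussian instanton have long been used as a formal correction to escape rates \cite{SJ,Ankerhold,BDS}, and our correction has that form. For diffusions, the irreversible prefactor was predicted by Bouchet and Reygner \cite{BR} and recently proved for a class of drifts by Nectoux \cite{Nectoux}. Our theorem transfers such formulas to deterministic forcing.

The proof uses perturbed test functions \cite{PSV}, transfer operators \cite{AD,RY} and the geometric action \cite{HV}. Its main device is to raise a solution of the diffusion's mean-time equation to a power slightly different from one. The resulting convexity absorbs the non-Gaussian errors. We therefore never need to compute either mean time.

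Section~\ref{sec:theory} gives the setting, the theorem and its proof. Section~\ref{sec:examples} treats the Lorenz-forced AMOC box model and an explicit example. Section~\ref{sec:discussion} discusses the scope of the result. The appendices prove the auxiliary lemmas.

\section{Fast chaos and asymptotic transition times}\label{sec:theory}

\subsection{Homogenization and higher cumulants}

Let $y_t$ be a chaotic flow started from its invariant measure. We compare the following two equations in $\R^d$:
\begin{align}
\dot x&=f(x)+\sqrt{2\delta}\,\epsilon^{-1}v(y_{t/\epsilon^2}),\label{eq:ode}\\
dX&=f(X)\,dt+\sqrt{2\delta}\,\Sigma^{1/2}dW_t.\label{eq:sde}
\end{align}
Our assumption on the forcing uses a symbolic model. Let $T$ be the left shift on sequences $a=(a_i)_{i\in\mathbb Z}$ in a finite or countable alphabet. Let $\nu$ be an invariant probability measure and $R$ a roof function with $\inf R>0$. Take a bounded, mean-zero, $\R^d$-valued observable of the stationary suspension flow. Write $S_t(a)$ for its integral over $\{a\}\times[0,t]$, and put $R_n=\sum_{i=0}^nR\circ T^i$.

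\begin{definition}\label{def:forcing}
The resulting process is \emph{hyperbolic} if the following hold for some $c,C>0$.
\begin{itemize}
\item[(F1)] The conditional probabilities of $a_1$ given $(a_i)_{i\le0}$ are positive. Their logarithms differ by at most $Ce^{-cm}$ for two pasts with the same last $m\ge0$ symbols.
\item[(F2)] $\int e^{cR}d\nu<\infty$.
\item[(F3)] If $a_i=a_i'$ for $-m\le i\le n$, with $m,n\ge0$, then
\[
|S_t(a)-S_t(a')|\le C\big(e^{-cm}+e^{-c(R_n(a)-t)}\big),\qquad 0\le t\le\min(R(a),R(a')).
\]
The same bound, with $t=R(a)$, holds for $|R(a)-R(a')|$.
\end{itemize}
The forcing $v(y_t)$ is \emph{admissible} if it has the law of a finite sum of independent hyperbolic processes.
\end{definition}

These conditions express bounded distortion, exponential tails and exponential contraction. The flow need not be mixing. The next lemma is of a standard type \cite{RY} and is proved in Appendix~\ref{app:forcing}.

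\begin{lemma}\label{lem:pressure}
For an admissible forcing, put $S_t=\int_0^tv(y_{t'})\,dt'$. There is a function $\Lambda$, analytic near $0$, such that $\log\E e^{\theta\cdot S_t}=t\Lambda(\theta)+O(|\theta|)$, uniformly in $t\ge0$ and small $\theta\in\R^d$.
\end{lemma}

Since the forcing has mean zero, we can write
\[
\Lambda(\theta)=\tfrac12\theta\cdot\Sigma\theta+\Lambda_3(\theta)+\Lambda_4(\theta)+\cdots,
\]
with $\Lambda_j$ homogeneous of degree $j$. By the lemma, $\Sigma$ is the covariance in the central limit theorem for $S_t$. It is the matrix in \eqref{eq:sde}, and we assume it is positive definite. We set
\[
k=3\quad\text{if }\Lambda_3\not\equiv0,\qquad\qquad k=4\quad\text{if }\Lambda_3\equiv0.
\]
In particular, $k=4$ if the forcing is symmetric, meaning that it has the same law as its negative.

\subsection{Kramers' law and instantons}\label{sec:instantons}

We make three assumptions on the drift.
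\begin{itemize}
\item[(D1)] $f$ is bounded and Lipschitz. For some inner-product norm $\|\cdot\|$ we have $f\cdot\nabla\|x\|\le-c<0$ outside a ball.
\item[(D2)] The zero set $Z$ of $f$ is finite, $f$ is smooth near $Z$, and all zeros are hyperbolic. Exactly two of them, $\bar x_1$ and $\bar x_2$, are stable.
\item[(D3)] Some continuous function decreases strictly along all nonconstant orbits of $\dot x=f(x)$.
\end{itemize}
Let $B$ be a closed ball centered at $\bar x_2$ and contained in its basin. Start \eqref{eq:ode} and \eqref{eq:sde} at $\bar x_1$, and let $\tau^\epsilon$ and $\tau^0$ be their hitting times of $B$.

By a \emph{curve} we mean a continuous map $\varphi:[0,1]\to\R^d$ that is locally rectifiable where it avoids $Z$. On each arc outside $Z$ we use the time $t$ for which $\dot\varphi\cdot\Sigma^{-1}\dot\varphi=f\cdot\Sigma^{-1}f$. With $q=\Sigma^{-1}(\dot\varphi-f(\varphi))$, and summing over the arcs, define
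\begin{equation}\label{eq:IK}
I(\varphi)=\frac12\int q\cdot\Sigma q\,dt,\qquad K(\varphi)=\int\Lambda_k(q)\,dt.
\end{equation}
We only consider curves with $I<\infty$. Since $q$ is bounded, $|K|\le CI$.

Let $\bar V$ be the infimum of $I$ over curves from $\bar x_1$ to $\bar x_2$. This is the geometric form \cite{HV} of the Freidlin--Wentzell quasipotential (see Appendix~\ref{app:drift}). If the only other zero is a saddle $x_s$, it is the barrier $\bar V(\bar x_1,x_s)$ of \cite{DRBK}. The classical law \cite{FW} reads
\begin{equation}\label{eq:classical}
\lim_{\delta\to0}2\delta\log\E\tau^0=\bar V.
\end{equation}
A curve from $\bar x_1$ to $\bar x_2$ with $I=\bar V$ is an \emph{instanton}. The following is proved in Appendix~\ref{app:drift}.

\begin{lemma}\label{lem:compact}
If $\varphi_j$ are curves from $\bar x_1$ to $\bar x_2$ with $I(\varphi_j)\to\bar V$, then there is an instanton $\varphi$ such that $K(\varphi_j)\to K(\varphi)$ along a subsequence.
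\end{lemma}

Hence $K$ has a minimum $K_-$ and a maximum $K_+$ over the instantons. They coincide if the instanton is unique.

\subsection{The sharp chaotic Kramers' law}

Put
\begin{equation}\label{eq:parameters}
\sigma=\sqrt{2\delta},\qquad \eta=\frac\epsilon\sigma,\qquad \rho=\frac{\eta^{k-2}}{\sigma^2}=\frac{\epsilon^{k-2}}{(2\delta)^{k/2}}.
\end{equation}

\begin{theorem}[Sharp chaotic Kramers' law]\label{thm:main}
Let the forcing be admissible with $\Sigma>0$, and assume (D1)--(D3). If $\delta\to0$ and $\epsilon^2/\delta\to0$, at any relative rate, then
\begin{equation}\label{eq:main}
K_-\,\rho-o(1+\rho)\;\le\;\log\frac{\E\tau^0}{\E\tau^\epsilon}\;\le\;K_+\,\rho+o(1+\rho).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:main}
Under the same assumptions on $f$ and the forcing, the following hold as $\delta\to0$.
\begin{itemize}
\item[(a)] If $\epsilon\ll\delta^{1/2}$, then $2\delta\log\E\tau^\epsilon\to\bar V$.
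\item[(b)] If $\epsilon\ll\delta^{3/2}$, or if $\Lambda_3\equiv0$ and $\epsilon\ll\delta$, then $\E\tau^\epsilon/\E\tau^0\to1$.
\item[(c)] If $K_-=K_+=K$ and $\rho$ stays bounded, then $\E\tau^\epsilon=(1+o(1))\,e^{-K\rho}\,\E\tau^0$.
\item[(d)] Suppose $0\notin[K_-,K_+]$. In the range $\epsilon\ll\delta^{1/2}$, the ratio in (b) tends to one only if $\rho\to0$. The conclusion of (a) fails along $\epsilon=\eta\sqrt{2\delta}$ for every sufficiently small fixed $\eta>0$.
\end{itemize}
\end{corollary}

\begin{proof}
For (a), multiply \eqref{eq:main} by $\sigma^2$ and use \eqref{eq:classical}. Parts (b), (c) and the first claim of (d) are immediate. Given $\iota>0$, the errors in \eqref{eq:main} are at most $\iota(1+\rho)$ once $\sigma$ and $\eta$ are small. For fixed small $\eta$, all limit points of $\bar V-2\delta\log\E\tau^\epsilon$ therefore lie in $\eta^{k-2}[K_--\iota,K_++\iota]$. For small $\iota$ this interval excludes zero.
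\end{proof}

We now prove Theorem~\ref{thm:main}. After a linear change of coordinates, $\Sigma$ is the identity. It suffices to treat a sequence with $\sigma,\eta\to0$ along which $\rho/(1+\rho)$ tends to some $\vartheta\in[0,1]$. Put
\[
\bar\rho=1+\rho,\qquad \omega=\sigma^2\bar\rho,\qquad r=\sigma+|f|,\qquad \ell=\sigma^2/r,\qquad L=\tfrac{\sigma^2}2\Delta+f\cdot\nabla.
\]
Then $\omega\to0$, $\omega\ge\max(\sigma^2,\eta^2)$ and $\ell\le\sigma\le r$. For a unit vector $e$ write $q_e=|f|e-f$. This is the value of $q$ in \eqref{eq:IK} on a curve with tangent $e$.

We fix a large number $M$, which is sent to infinity last. Constants do not depend on $M$ unless they carry a subscript $M$. The symbol $o(\cdot)$ refers to the sequence with $M$ fixed and is uniform in $x$. Inequalities are claimed far enough along the sequence. We write $\iota_M$ for any number, independent of the position in the sequence, that tends to zero as $M\to\infty$.

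Choose concentric closed balls $B_0\subset B_-\subset B\subset B_+$, with distinct radii, in the basin of $\bar x_2$. Let $\cD$ be the complement of the interior of $B_-$. All estimates are made on $\cD$.

\subsubsection{A substitute for the Markov property}

We say that a process has \emph{drift} $g_t$ if subtracting $\int_0^tg$ leaves a local martingale. It has drift at most, or at least, $g_t$ if this leaves a local supermartingale, or submartingale. The next lemma is proved in Appendix~\ref{app:forcing}.

\begin{lemma}\label{lem:adapted}
There are a filtration $(\mathcal F_t)$, a bounded adapted process $\hat v$, an adapted process $Y\ge1$ with $\E Y_0<\infty$, and homogeneous polynomials $h_j(\theta)$ of degree $j\le k$ with adapted coefficients, such that the following hold.
\begin{itemize}
\item[(i)] $Y$ has drift at most $C-cY$. The coefficients of $h_j$ are $O(Y^{1/8})$. With $h_0=1$ and $h_{-1}=0$, the drift of $h_j$ for $1\le j\le k$ is
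\[
-(\hat v\cdot\theta)h_{j-1}+\tfrac12|\theta|^2h_{j-2}+\mathbf 1_{j=k}\Lambda_k.
\]
\item[(ii)] For small $\epsilon$ there are processes $\hat x_t$ and $b_t$, adapted to $\mathcal F_{t/\epsilon^2}$, with $\hat x_0=\bar x_1$ and
\[
\dot{\hat x}=f(\hat x)+b_t+\sigma\epsilon^{-1}\hat v_{t/\epsilon^2},\qquad |\hat x_t-x_t|+|b_t|\le C\sigma\epsilon\quad\text{for all }t\ge0.
\]
\end{itemize}
\end{lemma}

By (ii), $\tau^\epsilon$ lies between the hitting times of $B_+$ and $B_-$ by $\hat x$. Below, $\hat\tau$ denotes the hitting time by $\hat x$ of any one of $B_-$, $B$, $B_+$.

From now on $\hat v$, $Y$ and $h_j$ are evaluated at time $t/\epsilon^2$. Put $D=\sigma\epsilon\nabla=\eta\sigma^2\nabla$. For a smooth function $F$, define
\[
\Phi[F]=\sum_{j=0}^k\big(h_j(D)F\big)(\hat x_t).
\]
The velocity $\sigma\epsilon^{-1}\hat v$ acts on functions as $\epsilon^{-2}\hat v\cdot D$. By the product rule and (i), the terms containing $\hat v$ telescope, and $\Phi[F]$ has drift
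\begin{equation}\label{eq:drift}
\sum_{j=0}^k(L+b\cdot\nabla)h_j(D)F+\rho\,\Lambda_k(\sigma^2\nabla)F+\epsilon^{-2}Q(D)F.
\end{equation}
Here $Q(\theta)=(\hat v\cdot\theta)h_k-\frac12|\theta|^2(h_{k-1}+h_k)$ contains only terms of degree $k+1$ and $k+2$.

Every step below also applies to the diffusion $X$ in place of $\hat x$. In that case $\Phi[F]=F(X)$ has drift $LF$, the terms with $Y$ and $\Lambda_k$ are omitted, and $\vartheta$ is replaced by $0$. The numbers $\bar\rho$ and $\omega$ keep their values.

\subsubsection{Reduction to the time spent near $\bar x_1$}

The following Lyapunov function is constructed in Appendix~\ref{app:drift}.

\begin{lemma}\label{lem:lyapunov}
There is a smooth function $U$, bounded below and with bounded derivatives of every positive order, such that $f\cdot\nabla U+\frac12|\nabla U|^2\le-c|f|^2$. Near $\bar x_1$ it is a positive definite quadratic form in $x-\bar x_1$. At each unstable zero, $\Delta U<0$.
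\end{lemma}

Let $\beta(x)=\beta_0((x-\bar x_1)/(M\sigma))$. Here $\beta_0$ is a fixed smooth function with values in $[0,1]$, equal to one on the unit ball and zero outside the ball of radius two. Lemma~\ref{lem:lyapunov} gives, on $\cD$,
\begin{equation}\label{eq:lyapunov}
LU+\tfrac12|\nabla U|^2\le-cr^2+C\sigma^2\mathbf 1_{|x-\bar x_1|\le C\sigma}\le-cr^2+C\sigma^2\beta.
\end{equation}

\begin{lemma}\label{lem:occupation}
Let $J=\E\int_0^{\hat\tau}\beta(\hat x_t)\,dt$. Then $J\le\E\hat\tau\le(1+CM^{-2})J+C_M\sigma^{-2}$.
\end{lemma}

\begin{proof}
Take a small ellipsoid around $\bar x_1$ bounded by a level set of $U$. Put $U_M=M^2U$ outside it and $U_M=\zeta(U)$ inside. Choose $\zeta$ so that $U_M$ is smooth, $\zeta'\ge1$, and $\zeta$ is the identity near $0$. Then $LU_M\le\sigma^2[C-cM^2(1-\beta)]$ on $\cD$.

By \eqref{eq:drift}, the drift of $\Phi[U_M]$ is $LU_M+O_M(\eta\sigma^2Y)$. Hence $\Phi[U_M]+\eta^{1/2}(\sigma\epsilon)^2Y$ has drift at most $\sigma^2[C-cM^2(1-\beta)]$. This process is at least $-C_M$, because $C_M\sigma\epsilon Y^{1/8}\le1+(C_M\sigma\epsilon)^8Y$. Optional stopping gives
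\[
(cM^2-C)\,\E(\hat\tau\wedge t)\le cM^2J+C_M\sigma^{-2}.
\]
Let $t\to\infty$.
\end{proof}

\subsubsection{A comparison function from the diffusion}

Write $f$ as a smooth compactly supported function plus a Lipschitz function vanishing near $Z$. Mollify the second part at scale $\omega^{1/4}\sigma^2$, and call the sum $\tilde f$. Then $\tilde f=f$ on a fixed neighborhood of $Z$, and
\begin{equation}\label{eq:mollify}
|\tilde f-f|\le C\omega^{1/4}\sigma^2,\qquad |\nabla^j\tilde f|\le C(\omega^{1/4}\ell)^{1-j}\quad(1\le j\le5).
\end{equation}
Let $\tilde X$ be the diffusion with generator $\tilde L=\frac{\sigma^2}2\Delta+\tilde f\cdot\nabla$. Let $u(x)$ be the expected integral of $\beta(\tilde X_t)$ until $\tilde X$, started at $x$, hits $B_0$. Define
\[
u_*=\sup u,\qquad G=1+\omega(u_*-u),\qquad p=\sigma^2\nabla\log G,\qquad P=\frac{\Lambda_k(\sigma^2\nabla)G}{G}.
\]
The next lemma shows that $u_*$ is finite. Thus $G\ge1$ is bounded, and outside $B_0$ it is smooth with $\tilde LG=\omega\beta$.

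\begin{lemma}\label{lem:G}
The following hold.
\begin{itemize}
\item[(a)] $e^{c/\sigma^2}\le u_*\le e^{(\bar V+o(1))/\sigma^2}$.
\item[(b)] $G=1+o(1)$ on $\supp\beta$, and $G=(1+o(1))\,\omega u_*$ on $B_+$.
\item[(c)] $|\nabla^j\log G|\le C\ell^{-j}$ for $1\le j\le6$, on a fixed neighborhood of $\cD$. In particular, $|p|\le Cr$ and $|P|\le Cr^k$.
\item[(d)] Let $x\in\cD$ vary along the sequence so that $f(x)$ tends to a nonzero vector. Define $q_e$ with that vector. Along a subsequence, $p(x)\to\int q_e\,d\pi(e)$ and $P(x)\to\int\Lambda_k(q_e)\,d\pi(e)$ for some probability measure $\pi$ on the unit sphere.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By the strong Markov property, the supremum of $u$ is its supremum over $\supp\beta$. Fix $\iota>0$. By the Freidlin--Wentzell lower bound there is $t_0$ such that, from each point of $\supp\beta$, the process $\tilde X$ hits $B_0$ within time $t_0$ with probability at least $\pi_0=e^{-(\bar V+\iota)/\sigma^2}$. Here changes of size $O_M(\sigma)$ in the drift and the starting point are harmless by Gronwall's lemma. The Markov property gives $u_*\le t_0+(1-\pi_0)u_*$, first for integrals truncated in time. Hence $u_*\le t_0/\pi_0$.

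In a small ellipsoid around $\bar x_1$, \eqref{eq:lyapunov} gives $\tilde Le^{U/\sigma^2}\le C\beta$. Dynkin's formula up to the exit from it yields $e^{c/\sigma^2}-1\le Cu(\bar x_1)$.

(b) The function $G-1\ge0$ vanishes at some point of $\supp\beta$. In the variable $(x-\bar x_1)/\sigma$, on the ball of radius $4M$, it solves a uniformly elliptic equation with coefficients $O_M(1)$ and right-hand side $O(\omega)$. The inhomogeneous Harnack inequality \cite[Theorems 8.17 and 8.18]{GT} gives $G-1\le C_M\omega$ on $\supp\beta$.

Started in $B_+$, the process $\tilde X$ reaches $B_0$ before $\supp\beta$ with probability $1-o(1)$. Thus $u=o(u_*)$ on $B_+$, and $\omega u_*\to\infty$ by (a).

(c) Freeze $r$ and $\ell$ at $x$ and put $g(\xi)=G(x+\ell\xi)/G(x)$. Then
\begin{equation}\label{eq:rescaled}
\tfrac12\Delta g+r^{-1}\tilde f(x+\ell\xi)\cdot\nabla g=\frac{\ell^2\omega}{\sigma^2G(x)}\,\beta(x+\ell\xi).
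\end{equation}
On $|\xi|\le2$, the drift and the right-hand side are bounded in $C^5$. Near $Z$ this follows from the smoothness of $f$. Elsewhere it follows from \eqref{eq:mollify} and $\sigma^2\le\omega$. Since $G\ge1$, the right-hand side lies between $0$ and $\omega g$. Harnack's inequality gives $c\le g\le C$ on $|\xi|\le1$, and the interior Schauder estimates bound six derivatives of $g$ at $0$.

(d) Now put $g(\xi)=G(x+\sigma^2\xi)/G(x)$. By (c), a subsequence converges in $C^5_{\rm loc}(\R^d)$. The limit is positive and solves $\frac12\Delta g+f\cdot\nabla g=0$, where $f$ denotes the limiting vector. So $w=e^{f\cdot\xi}g$ solves $\Delta w=|f|^2w$. Every positive entire solution of this equation with $w(0)=1$ equals $\int\exp(|f|\,e\cdot\xi)\,d\pi(e)$ for a probability measure $\pi$ on the unit sphere \cite{CL}. Hence $g=\int\exp(q_e\cdot\xi)\,d\pi(e)$. Differentiate at $\xi=0$.
\end{proof}

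\subsubsection{The contribution of the instantons}

\begin{lemma}\label{lem:Psi}
Let $s=\pm\vartheta/M$. There is a smooth function $\Psi\ge0$ with bounded derivatives, independent of $\sigma$ and $\epsilon$, with the following properties. It vanishes at $\bar x_1$, it is locally constant on a neighborhood $\cN$ of $Z$ on which $|f|\le1/M$, and
\begin{align}
M\Psi&\ge M\bar V\mp\vartheta K_\pm-\iota_M&&\text{on }B_+,\label{eq:height}\\
L\Psi+p\cdot\nabla\Psi-\tfrac12|p|^2+sP&\le CM^{-2}r^2&&\text{on }\cD\setminus\cN.\label{eq:HJ}
\end{align}
\end{lemma}

\begin{proof}
For large $M$ the integrand of $I-sK$ is nonnegative. Let $\Psi_0(x)$ be the infimum of $I-sK$ over curves from $\bar x_1$ to $x$. Take a curve to $\bar x_2$ that is within $M^{-2}$ of this infimum. Since $|K|\le CI$, its action tends to $\bar V$ as $M\to\infty$. By Lemma~\ref{lem:compact}, its value of $K$ lies in $[K_--\iota_M,K_++\iota_M]$. So $\Psi_0(\bar x_2)$ obeys the bound \eqref{eq:height}. Moreover $\Psi_0\ge\Psi_0(\bar x_2)$ on the basin of $\bar x_2$, because following the flow costs nothing.

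Appending a straight segment to a curve shows that $\Psi_0$ is Lipschitz and that, for almost every $x$ and all unit vectors $e$,
\begin{equation}\label{eq:subsolution}
|f|\,e\cdot\nabla\Psi_0\le\tfrac12|q_e|^2-s\Lambda_k(q_e).
\end{equation}
The right-hand side is nonnegative. Hence \eqref{eq:subsolution} survives composition of $\Psi_0$ with a nondecreasing $1$-Lipschitz function. Choose one that fixes $0$, is within $M^{-2}$ of the identity, and is constant near each value $\Psi_0(z)$, $z\in Z$. Let $\Psi$ be a fine mollification of the composition. It is locally constant near $Z$ and satisfies \eqref{eq:height}. By the uniform continuity of $f$, it satisfies \eqref{eq:subsolution} everywhere, with an additional term $M^{-2}|f|^2$ on the right.

Since $|f|$ is bounded below outside $\cN$, it suffices to check \eqref{eq:HJ} for the limits in Lemma~\ref{lem:G}(d). Write $\int e\,d\pi=\lambda e_0$ with $|e_0|=1$ and $0\le\lambda\le1$. In the limit,
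\[
f+p=\lambda|f|e_0,\qquad \tfrac12|p|^2=\tfrac\lambda2|q_{e_0}|^2+\tfrac12(1-\lambda)^2|f|^2.
\]
Also $|\int(e-e_0)\,d\pi|=1-\lambda$ and $\int|e-e_0|^2d\pi=2(1-\lambda)$. Taylor's formula therefore gives $|P-\lambda\Lambda_k(q_{e_0})|\le C(1-\lambda)|f|^2$. Using \eqref{eq:subsolution} for $\Psi$ with $e=e_0$, we bound the left-hand side of \eqref{eq:HJ} in the limit by
\[
\big[C|s|(1-\lambda)-\tfrac12(1-\lambda)^2+M^{-2}\big]|f|^2\le CM^{-2}|f|^2.\qedhere
\]
\end{proof}

\subsubsection{Two test functions}

Put $\gamma=M^{-1/2}$. For each sign, take $\Psi$ from Lemma~\ref{lem:Psi} and define
\[
\chi=M\Psi+\gamma U,\qquad \alpha=1\mp(M+\gamma)\omega,\qquad F^\pm=G^\alpha e^{\pm\bar\rho\chi},
\]
\[
\Phi^\pm=\Phi[F^\pm]\pm\frac{C_1}M\,\epsilon^2\bar\rho\,(r^2F^\pm)(\hat x_t)\,Y.
\]
The constant $C_1$ is independent of $M$ and is chosen in the next proof.

\begin{lemma}\label{lem:test}
For large $M$ we have $\E|\Phi_0^\pm|\le2$, and the following hold up to time $\hat\tau$.
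\begin{itemize}
\item[(i)] $\Phi^+\ge(1-o(1))F^+(\hat x_t)$, and $\Phi^+$ has drift at most $(1+C\gamma)\,\omega\beta(\hat x_t)$.
\item[(ii)] $\Phi^-\le(1+o(1))F^-(\hat x_t)$, and $\Phi^-$ has drift at least $(1-C\gamma)\,\omega\beta(\hat x_t)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $F=F^\pm$, and let $D^j$ stand for any monomial of degree $j$ in $D$. Since $|\nabla\chi|\le C_Mr$ and $\ell\le\sigma$, Lemma~\ref{lem:G}(c) gives
\begin{equation}\label{eq:Fderivatives}
|\nabla^j\log(F/G)|\le C_M\omega\ell^{-j},\qquad |D^jF|\le C(\eta r)^jF\qquad(1\le j\le6).
\end{equation}
On $\supp\beta$ we have $\bar\rho\chi=O_M(\omega)$, so $F=1+o(1)$ there. This gives the bound at time $0$.

\emph{Size.} We use the inequality $\eta z\le\eta^{1/2}+\eta^{9/2}z^8$, valid for $z\ge0$. It gives
\[
|\Phi[F]-F|\le C\eta rY^{1/8}F\le C(\eta^{1/2}+\eta^{9/2}r^2Y)F.
\]
Since $\epsilon^2\bar\rho=\eta^2\omega\ge\eta^4$, the last term of $\Phi^\pm$ dominates the term with $Y$. This proves the first inequalities in (i) and (ii).

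\emph{Main part of the drift.} A direct computation gives
\begin{equation}\label{eq:LF}
\frac{\tilde LF}F=\frac{\alpha\omega\beta}G\pm\bar\rho\Big[\tilde L\chi+\alpha\,p\cdot\nabla\chi-\frac{\alpha(M+\gamma)}2|p|^2\pm\frac\omega2|\nabla\chi|^2\Big].
\end{equation}
The bracket equals $L\chi+p\cdot\nabla\chi-\frac12(M+\gamma)|p|^2+o(r^2)$. By \eqref{eq:Fderivatives}, we also have
\[
\rho\,\Lambda_k(\sigma^2\nabla)F=\bar\rho\,(\vartheta P+o(r^2))F.
\]

\emph{Errors in the drift.} The remaining terms of \eqref{eq:drift} have coefficients $O(Y^{1/8})$. We estimate them without these coefficients. For $j\ge1$ we write
\[
LD^jF=D^j\tilde LF+[\tilde f\cdot\nabla,D^j]F+(f-\tilde f)\cdot\nabla D^jF,
\]
and we note that $\sigma\epsilon/(\omega^{1/4}\ell)\le\eta^{1/2}r$.
\begin{itemize}
\item The term with $Q$ is $O(\rho\eta r^{k+1}F)$.
\item By \eqref{eq:mollify} and Lemma~\ref{lem:G}(c), the right-hand side of \eqref{eq:LF} has $i$-th derivatives $O_M(\bar\rho r^2(\omega^{1/4}\ell)^{-i})$ for $0\le i\le k$. So $D^j\tilde LF=o(\bar\rho r^2F)$ for $j\ge1$.
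\item For $j\ge0$, the term $(f-\tilde f)\cdot\nabla D^jF$ is $O(\omega^{1/4}F)$ and vanishes near $Z$. So it is $o(r^2F)$.
\item For $j\ge2$, the commutator is $O(\eta r(\eta^{1/2}r)^{j-1}F)=o(r^2F)$. For $j\ge1$, we have $b\cdot\nabla D^jF=O(\eta^2r^2F)$.
\item The commutator with $j=1$ and the term $b\cdot\nabla F$ are at most $C\sigma\epsilon|\nabla F|\le C\eta(|p|+C_M\omega r)F$. This is $C\eta|p|F+o(\bar\rho r^2F)$.
\end{itemize}
The only error that is not yet $o(\bar\rho r^2FY)$ is $C\eta|p|Y^{1/8}F$. Outside $\cN$ it is also of that order, because $r\ge c_M$ there. On $\cN$ we use Young's inequality and $\eta^2/\bar\rho\le\sigma^2\le\bar\rho r^2$:
\[
C\eta|p|Y^{1/8}\le\frac M2\,\bar\rho|p|^2+\frac CM\,\bar\rho r^2Y.
\]
The total error is therefore at most $\bar\rho F\big(\frac M2|p|^2\mathbf 1_{\cN}+\frac CMr^2Y\big)$.

\emph{Removing $Y$.} Along $\hat x$ we have $\epsilon^2|\frac d{dt}\log(r^2F)|\le C\sigma\epsilon/\ell\le C\eta$. So $\epsilon^2r^2FY$ has drift at most $r^2F(C-cY+C\eta Y)$. For large $C_1$, the last term of $\Phi^\pm$ thus absorbs the error proportional to $Y$. We conclude that $\pm\Phi^\pm$ has drift at most $F(\pm\alpha\omega\beta/G+\bar\rho\,\mathcal E)$, where
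\[
\mathcal E=M\big[L\Psi+p\cdot\nabla\Psi-\tfrac12|p|^2+sP\big]\mathbf 1_{\cD\setminus\cN}+|P|\mathbf 1_{\cN}+\gamma\big[LU+p\cdot\nabla U-\tfrac12|p|^2\big]+\frac CMr^2.
\]
The first term is at most $Cr^2/M$ by \eqref{eq:HJ}. So is the second, since $|P|\le Cr^3$ and $r\le2/M$ on $\cN$. In the third, $p\cdot\nabla U-\frac12|p|^2\le\frac12|\nabla U|^2$, so \eqref{eq:lyapunov} applies. For large $M$,
\[
\mathcal E\le(C/M-c\gamma)r^2+C\gamma\sigma^2\beta\le C\gamma\sigma^2\beta.
\]
Finally, $\bar\rho\sigma^2=\omega$, and $F$, $G$ and $\alpha$ are $1+o(1)$ on $\supp\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $F^-$ is bounded. Optional stopping for $\Phi^-$ at $\hat\tau\wedge t$ therefore shows that $J<\infty$. By Lemma~\ref{lem:occupation}, $\E\hat\tau<\infty$. Let $t\to\infty$, using bounded convergence for $F^-$ and Fatou's lemma for $\Phi^+\ge0$. We obtain
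\begin{equation}\label{eq:stopped}
(1-C\gamma)\,\omega J\le2+(1+o(1))\E F^-(\hat x_{\hat\tau}),\qquad
(1-o(1))\E F^+(\hat x_{\hat\tau})\le2+(1+C\gamma)\,\omega J.
\end{equation}
On $B_+\cap\cD$, \eqref{eq:height} and Lemma~\ref{lem:G}(a),(b) give
\begin{equation}\label{eq:endpoint}
\pm\log\frac{F^\pm}G=\bar\rho\,\big[\chi-(M+\gamma)\sigma^2\log G\big]\ge\bar\rho\,(\mp\vartheta K_\pm-\iota_M),
\end{equation}
and $G=(1+o(1))\omega u_*$ there. Since $u_*\ge e^{c/\sigma^2}$ and $\bar\rho=o(\sigma^{-2})$, the additive terms in \eqref{eq:stopped} and in Lemma~\ref{lem:occupation} are negligible. As $\bar\rho\ge1$, the factors $1+O(\gamma)$ can be absorbed into $e^{\pm\iota_M\bar\rho}$. Thus
\begin{equation}\label{eq:final}
\bar\rho\,(\vartheta K_--\iota_M)\le\log\frac{u_*}{\E\hat\tau}\le\bar\rho\,(\vartheta K_++\iota_M).
\end{equation}
This holds for the targets $B_-$ and $B_+$, so it holds with $\tau^\epsilon$ in place of $\hat\tau$. The same argument for the diffusion, with the same $u_*$, gives $|\log(u_*/\E\tau^0)|\le\iota_M\bar\rho$. Subtract this from \eqref{eq:final}, divide by $\bar\rho$, pass to the limit along the sequence, and let $M\to\infty$. This proves \eqref{eq:main}.
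\end{proof}

The argument also recovers \eqref{eq:classical} under our assumptions. For the diffusion, \eqref{eq:stopped} and the equality in \eqref{eq:endpoint} give $\log(\E\tau^0/u_*)\ge\bar\rho\,[M(\bar V-\sigma^2\log u_*)-\iota_M]$. Combine this with $|\log(\E\tau^0/u_*)|\le\iota_M\bar\rho$ and Lemma~\ref{lem:G}(a), and let $M\to\infty$.

\section{Lorenz-63 forcing and an explicit example}\label{sec:examples}

\subsection{The Lorenz-forced AMOC box model}

The next lemma is proved in Appendix~\ref{app:lorenz}.

\begin{lemma}\label{lem:lorenz}
For the Lorenz-63 attractor at the classical parameters, with its SRB measure, every Lipschitz mean-zero observable defines a hyperbolic process.
\end{lemma}

The symmetry $(y_1,y_2,y_3)\mapsto(-y_1,-y_2,y_3)$ preserves the unique SRB measure. So the coordinate $y_1$ is a symmetric forcing, and its function $\Lambda$ has the form $\sigma_L^2\theta^2/2+\kappa_4\theta^4/24+\cdots$.

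The forcing in \cite{DRBK} is $v=\sigma_L^{-1}A(y_1,y_1')^{\mathsf T}$, where $y$ and $y'$ are independent Lorenz systems and $A$ is invertible. As in that paper, we take $\sigma_L>0$ as part of the model. This forcing is admissible. By independence,
\[
\Sigma=AA^{\mathsf T},\qquad k=4,\qquad K(\varphi)=\frac{\kappa_4}{24\sigma_L^4}\int\sum_{i=1}^2(A^{\mathsf T}q)_i^4\,dt.
\]
For every drift satisfying (D1)--(D3), the diffusion therefore gives the right exponent when $\epsilon\ll\delta^{1/2}$. It gives the right mean time when $\epsilon\ll\delta$. If the instanton is unique, then throughout the first range
\begin{equation}\label{eq:lorenzlaw}
\log\E\tau^\epsilon=\log\E\tau^0-(K+o(1))\frac{\epsilon^2}{4\delta^2}+o(1).
\end{equation}
The integral in $K$ is positive. If $\kappa_4\ne0$, both thresholds are therefore sharp for every such drift, whether or not the instanton is unique. Negative $\kappa_4$ delays tipping, and positive $\kappa_4$ advances it.

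The drift of the three-box AMOC model \cite{Wood,Alkhayuon} has a kink where the circulation reverses, which our assumptions allow. The result applies to this model after an inward-pointing bounded cutoff at large salinities, at those hosing values for which (D2) and (D3) hold. We do not verify the phase portrait of a particular calibration.

\subsection{Sharpness in a double well}

Let $d=1$ and $f=-V'$, where $V=x^4/4-x^2/2$ on $[-2,2]$ and $V'$ is continued by constants. Let $\nu$ be a Bernoulli measure on two real symbols, with mean zero, variance one and cumulants $\kappa_j$. Take $R=1$ and the observable $a_0$. This is a suspended baker's map, and (F1)--(F3) are immediate.

The instanton has $q=2V'$ and $dt=dx/V'$ on $(-1,0)$, and $q=0$ on $(0,1)$. Hence
\[
K=\frac{2^k\kappa_k}{k!}\int_{-1}^0V'(x)^{k-1}dx=
\begin{cases}32\kappa_3/315,&k=3,\\ \kappa_4/60,&k=4.\end{cases}
\]
Kramers' one-dimensional formula gives $\E\tau^0\sim\sqrt2\,\pi e^{1/(4\delta)}$. For the symbols $\pm1$ we have $\kappa_3=0$ and $\kappa_4=-2$, so
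\[
\E\tau^\epsilon=(1+o(1))\sqrt2\,\pi\exp\Big(\frac1{4\delta}+\frac{\epsilon^2}{120\,\delta^2}\Big)\qquad\text{if }\epsilon=O(\delta).
\]
For unequal probabilities $\kappa_3\neq0$, and
\[
\E\tau^\epsilon=(1+o(1))\sqrt2\,\pi\exp\Big(\frac1{4\delta}-\frac{32\kappa_3}{315}\,\frac{\epsilon}{(2\delta)^{3/2}}\Big)\qquad\text{if }\epsilon=O(\delta^{3/2}).
\]
In both cases $K\neq0$, so Corollary~\ref{cor:main}(d) shows that all three thresholds are sharp. In the second case, with $\epsilon=\delta^{5/4}$, the ratio $\E\tau^\epsilon/\E\tau^0$ tends to zero or infinity. Without symmetry, the condition $\epsilon\ll\delta$ does not even keep this ratio bounded.

\section{Discussion}\label{sec:discussion}

Two parameters decide whether white noise predicts the tipping time. The inverse amplitude $\eta=\epsilon/\sqrt{2\delta}$ controls the relative error of the exponent. The parameter $\rho=\eta^{k-2}/(2\delta)$ controls the relative error of the mean time. At the other extreme, when $\eta$ is large enough, a small ellipsoid bounded by a level set of $U$ is forward invariant under \eqref{eq:ode}, and tipping never occurs.

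Corollary~\ref{cor:main}(b),(c) turn any sharp formula for $\E\tau^0$ into one for chaotic forcing. This applies, for example, to the formula of \cite{Nectoux} whenever its hypotheses and ours both hold.

The simulations in \cite{DRBK} agree with the stochastic law even when short-time increments are far from Gaussian. Our result is qualitatively consistent with this. No exponential separation of scales is needed, and the Lorenz symmetry removes the largest correction. By \eqref{eq:lorenzlaw}, the leading deviation in a Kramers plot is quadratic in $1/\delta$. The theorem is asymptotic, however, and gives no error bound at a particular value of $\epsilon$.

Some questions remain. We have not determined $\kappa_4$ for the Lorenz coordinate, so sharpness for that particular forcing is conditional on $\kappa_4\ne0$. We assume more about the forcing than the weak invariance principle used in \cite{DRBK}, and the proof uses the exponential tails in an essential way. Multiplicative forcing and periodic or chaotic edge states are not covered.

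\appendix

\section{Martingale structure of the forcing}\label{app:forcing}

We prove Lemmas~\ref{lem:pressure} and~\ref{lem:adapted}, starting with a single hyperbolic process. In this appendix $s$ denotes a time.

\emph{Removing the dependence on the future.} We use Sinai's coboundary construction \cite{Bowen}. Let $a^{(n)}$ be $a$ with all symbols after index $n$ replaced by a fixed symbol. Put
\[
\psi(a)=\sum_{j\ge1}\big[R(T^{-j}a)-R(T^{-j}a^{(-1)})\big],\qquad \hat R=R+\psi-\psi\circ T.
\]
By (F3), $\psi$ is bounded. The function
\[
\hat R(a)=R(a^{(0)})+\sum_{j\ge1}\big[R(T^{-j}a^{(0)})-R(T^{-j}a^{(-1)})\big]
\]
depends only on $(a_i)_{i\le0}$. Splitting the sum at $j=m/2$ shows that it varies by at most $Ce^{-cm}$ when $a_{-m},\dots,a_0$ are fixed. The same construction applied to $S_{R(a)}(a)$ gives a function $\Gamma$ with the same properties, which differs from $S_{R(a)}(a)$ by a bounded coboundary.

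Let $t_j$ be the times at which an orbit with code $a$ meets the base, so that $t_{j+1}-t_j=R(T^ja)$. Put $\hat t_j=t_j-\psi(T^ja)$, so that $\hat t_{j+1}-\hat t_j=\hat R(T^ja)$. An orbit is specified by $(a,\hat t_0)$. Let $v^{(n)}$ be the forcing along the orbit $(a^{(n)},\hat t_0)$, and let $S^{(n)}$ be its integral from time $0$. For $j\le n+1$, the base times $t_j'$ of that orbit satisfy
\[
|t_j-t_j'|=\Big|\sum_{i<j}\big[R(T^ia)-R(T^ia^{(n)})\big]\Big|\le Ce^{-c(t_{n+1}-t_j)}.
\]
Compare the two integrals return by return, using (F3). The errors form a geometric series, and the time mismatch contributes at most its size times a bound for the forcing. Hence
\begin{equation}\label{eq:past}
|S_s-S_s^{(n)}|\le Ce^{-c(\hat t_{n+1}-s)}\qquad(0\le s\le\hat t_{n+1}).
\end{equation}

Now group the symbols into blocks of a large fixed length. This preserves (F1), (F2), \eqref{eq:past} and the properties of $\hat R$ and $\Gamma$. Since $\psi$ is bounded, we may thus assume $\hat R\ge1$, and then $|\Gamma|\le C\hat R$. Cohomologous roofs give isomorphic suspensions. So the stationary process is obtained by drawing $(a,-\hat t_0)$ from the normalized measure $\nu\times\mathrm{Leb}$ on $\{0\le-\hat t_0<\hat R(a)\}$.

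\emph{The filtration.} Let $\mathcal G_n$ be generated by $\hat t_0$ and $(a_i)_{i\le n}$. Since $\hat R$ depends only on the past, the law of $a_{n+1}$ given $\mathcal G_n$, for $n\ge0$, is the one in (F1). The time $\hat t_{n+1}$ is $\mathcal G_n$-measurable. Hence the index $n(t)$ defined by $\hat t_n\le t<\hat t_{n+1}$ is a bounded stopping time. Put $\mathcal F_t=\mathcal G_{n(t)}$.

On $[\hat t_n,\hat t_{n+1})$ let $\hat v$ be $v^{(n)}$ plus the constant that makes its integral over this interval equal to $\Gamma(T^na)$. That constant is bounded. So $\hat v$ is bounded, and on this interval it is $\mathcal G_n$-measurable. Put $\hat S_t=\int_0^t\hat v$. Telescoping the coboundaries and using \eqref{eq:past} gives $|\hat S_t-S_t|\le C$ for all $t$.

\emph{The correctors.} On bounded H\"older functions of the past, define
\[
\mathcal P_{\theta,z}\,g=\E_\nu\big[(e^{\theta\cdot\Gamma-z\hat R}g)\circ T\,\big|\,(a_i)_{i\le0}\big].
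\]
By (F1), $\mathcal P_{0,0}$ is the transfer operator of a full-branch Gibbs--Markov map. It therefore has the simple eigenvalue $1$, with the rest of its spectrum in a smaller disc \cite{AD}. By (F1) and (F2), the sum over the next symbol converges in operator norm for small complex $(\theta,z)$. So the family is analytic.

The $z$-derivative of the leading eigenvalue at the origin is $-\int\hat R\,d\nu\ne0$. The implicit function theorem gives analytic $\Lambda(\theta)$ and $g_\theta$ with $\mathcal P_{\theta,\Lambda(\theta)}g_\theta=g_\theta$, $\Lambda(0)=0$ and $g_0=1$. With $n=n(t)$ and $\varrho_t=\hat t_{n+1}-t$, put
\[
H_t(\theta)=\exp\big(\theta\cdot(\hat S_{\hat t_{n+1}}-\hat S_t)-\Lambda(\theta)\varrho_t\big)\,g_\theta(T^na).
\]
Between jumps, $\dot H=(\Lambda(\theta)-\theta\cdot\hat v)H$. The jump at $\hat t_{n+1}$ has mean zero given $\mathcal G_n$, by the eigenvalue equation. So $H$ has drift $(\Lambda-\theta\cdot\hat v)H$, and $e^{\theta\cdot\hat S_t-t\Lambda}H_t$ is a positive martingale for small real $\theta$.

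Tilt the measure by this martingale. The initial law and the transition probabilities are multiplied by at most $Ce^{C|\theta|\hat R}$. Thus the roof values keep uniform conditional exponential tails. At most one $\hat t_j$ lies in each half-open unit interval, so $\varrho_t$ has exponential tails uniformly in $t$. Since $|\log H_t|\le C|\theta|(1+\varrho_t)$, we get
\[
\E e^{\theta\cdot\hat S_t-t\Lambda}=\E[H_0]\;\E^{\rm tilted}[1/H_t]=e^{O(|\theta|)}.
\]
This proves Lemma~\ref{lem:pressure} for one process.

Let $h_j$ be the part of $H$ of degree $j$ in $\theta$. Its coefficients are $O((1+\varrho_t)^j)$. For small $c>0$ put
\[
Y_t=e^{c\varrho_t}+C_0\,\frac{t-\hat t_n}{\hat t_{n+1}-\hat t_n}.
\]
Just before a jump, $Y=1+C_0$. For large $C_0$ this exceeds the conditional mean just after the jump, by (F1) and (F2). Between jumps, $\dot Y\le C-cY$. Also $\E Y_0<\infty$ and $(1+\varrho_t)^4\le CY^{1/8}$.

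For a sum of independent processes, use the joint filtration. Add the functions $\Lambda$ and the processes $\hat v$, $S^{(n)}$ and $Y$, and multiply the processes $H$. Independent stationary summands almost surely never jump at the same time, so all the properties above persist. Expanding the drift of $H$ in powers of $\theta$ gives Lemma~\ref{lem:adapted}(i).

\emph{Tracking the slow variable.} For each $t$, let $\tilde x_t$ be the value at time $t$ of the solution of \eqref{eq:ode} driven by $v^{(n)}$, with $n=n(t/\epsilon^2)$. This process is adapted. Let $\lambda$ be the Lipschitz constant of $f$. By \eqref{eq:past} and Gronwall's lemma,
\[
|\tilde x_t-x_t|\le C\sigma\epsilon\Big(1+\lambda\int_0^te^{(\lambda-c/\epsilon^2)(t-s)}ds\Big)\le C\sigma\epsilon.
\]
Define the adapted process $\hat x$ by $\hat x_0=\bar x_1$ and
\[
\dot{\hat x}=f(\tilde x)-(\hat x-\tilde x)+\sigma\epsilon^{-1}\hat v_{t/\epsilon^2}.
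\]
Then $w_t=\hat x_t-x_t-\sigma\epsilon(\hat S-S)_{t/\epsilon^2}$ satisfies $w_0=0$ and $\dot w=-w+O(\sigma\epsilon)$. Hence $|\hat x_t-x_t|\le C\sigma\epsilon$ for all $t$. Lemma~\ref{lem:adapted}(ii) follows with $b=f(\tilde x)-f(\hat x)-(\hat x-\tilde x)$.\qed

\section{Lyapunov function and instantons}\label{app:drift}

We take $\Sigma$ to be the identity.

\begin{proof}[Proof of Lemma~\ref{lem:lyapunov}]
At each zero $z$, split $x-z=x^s+x^u$ along the stable and unstable subspaces of the linearization, equipped with adapted inner products. Put $Q_z=\|x^s\|^2-A_1\|x^u\|^2$. For large $A_1$ we have $\Delta Q_z<0$ unless $z$ is stable. On a small open ball around $z$, $f\cdot\nabla Q_z\le-c|f|^2$. Let $U_0$ be a smooth function equal to $Q_z$ on each of these balls.

Suppose the inequality in (D1) holds for $\|x\|\ge r_0$. Let $\mathcal B=\{\|x\|\le r_0+2\}$, and let $\mathcal C$ be $\mathcal B$ with the small balls removed. Let $\phi_t$ be the flow of $f$ and $E$ the function in (D3). By compactness, $E\circ\phi_1-E\le-2c_0<0$ on $\mathcal C$.

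Compose $E$ with a continuous nondecreasing function that is within $c_0/2$ of the identity and constant near each $E(z)$. The result $E_1$ is constant near each zero. The difference $E_1\circ\phi_1-E_1$ is nonpositive everywhere and at most $-c_0$ on $\mathcal C$.

Mollify $E_1$ to get $E_2$, put $E_3=\int_0^1E_2\circ\phi_t\,dt$, and mollify $E_3$ to get $E_4$. The function $E_3$ is locally Lipschitz, with $f\cdot\nabla E_3=E_2\circ\phi_1-E_2$ almost everywhere. So $f\cdot\nabla E_4$ approximates $E_1\circ\phi_1-E_1$ on $\mathcal B$ as closely as we wish, while $E_4$ stays constant on a fixed neighborhood of each zero. Choose first $A_2$ large and then the approximation fine enough. Then $U_1=U_0+A_2E_4$ satisfies $f\cdot\nabla U_1\le-c|f|^2$ on $\mathcal B$.

Cut off $U_1$ between the radii $r_0+1$ and $r_0+2$. Add a large multiple of $\zeta(\|x\|)$, where $\zeta$ is smooth, vanishes on $[0,r_0]$, has positive derivative beyond $r_0$, and is eventually affine. The sum $U$ satisfies $f\cdot\nabla U\le-c|f|^2$ and $|\nabla U|\le C|f|$ everywhere. Subtract $U(\bar x_1)$ and multiply by a small positive constant.
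\end{proof}

\emph{Agreement with the usual quasipotential.} Every absolutely continuous path satisfies $\frac12|\dot\varphi-f|^2\ge|f||\dot\varphi|-f\cdot\dot\varphi$, with equality when $|\dot\varphi|=|f|$. So its Freidlin--Wentzell action is at least $I$. Conversely, by continuity, only finitely many arcs of a curve join distinct zeros. Discard the others, which are loops. Replace the ends of the remaining arcs by short segments run at unit speed. This gives a path of finite duration whose action exceeds $I$ by as little as we wish.

\begin{proof}[Proof of Lemma~\ref{lem:compact}]
Along a curve, $\frac d{dt}U=(f+q)\cdot\nabla U\le-c|f|^2+\frac12|q|^2$. So the weighted lengths $\mathcal L_j=\int|f|\,|d\varphi_j|=\int|f|^2dt$ are bounded. Parametrize the curves on $[0,1]$ so that $w_j=|f(\varphi_j)|\varphi_j'$ has constant norm $\mathcal L_j$. In this parametrization,
\[
I=\int\Big(|w|-\frac{f\cdot w}{|f|}\Big),\qquad K=\int\frac{\Lambda_k(q_{w/|w|})}{|f|^2}\,|w|.
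\]
The set $Z$ is finite and $|f|$ is bounded below away from it. So a subarc of small weighted length has small diameter, and the curves are equicontinuous. Pass to a subsequence with $\varphi_j\to\varphi$ uniformly and $\mathcal L_j\to\mathcal L>0$.

On $\mathcal O=\{\varphi\notin Z\}$ the limit is locally Lipschitz, and $w_j$ converges weakly in $L^2(\mathcal O)$ to $w=|f(\varphi)|\varphi'$. In particular $|w|\le\mathcal L$. The part of $I(\varphi_j)$ over $\mathcal O$ tends to $I(\varphi)+\int_{\mathcal O}(\mathcal L-|w|)$. Since $I(\varphi_j)\to\bar V\le I(\varphi)$, three things follow: $\varphi$ is an instanton, $|w|=\mathcal L$ almost everywhere on $\mathcal O$, and the action of $\varphi_j$ outside $\mathcal O$ tends to zero.

The norms converge, so $w_j\to w$ strongly in $L^2(\mathcal O)$. By bounded convergence, the part of $K(\varphi_j)$ over $\mathcal O$ tends to $K(\varphi)$. The rest tends to zero, because the integrand of $K$ is bounded by a constant times that of $I$.
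\end{proof}

\section{The Lorenz attractor}\label{app:lorenz}

We prove Lemma~\ref{lem:lorenz}. We use the following facts, which rest on Tucker's theorem \cite{Tucker}. The first two are in \cite[Section 2]{AMV}. The third is condition (iv) of \cite{AM}, which that paper applies to the Lorenz attractor.
\begin{itemize}
\item[(L1)] There is a cross-section foliated by exponentially contracted strong stable leaves. Write $\bar y\in[-1,1]$ for the leaf of $y$. The return time is $\mathfrak t(\bar y)=-\lambda_u^{-1}\log|\bar y|$ plus a H\"older function. The quotient return map has derivative comparable to $|\bar y|^{-\kappa}$ for some $\kappa\in(0,1)$. Unstable curves are uniformly transverse to the leaves.
\item[(L2)] The quotient map has an induced full-branch Markov map with bounded distortion, and almost every unstable curve crosses the inducing domain. There is $\lambda\in(0,1)$ with the following property. If $\bar y,\bar y'$ lie in one cylinder of the induced map, comprising $N$ returns to the section, then their iterates satisfy
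\[
|\bar y_i-\bar y_i'|\le C\lambda^{N-i},\qquad |\bar y_i|\ge\lambda^{(N-i)/2}\qquad(0\le i<N).
\]
\item[(L3)] The induced roof function has an exponential moment.
\end{itemize}
Let $\nu$ be the natural extension of the absolutely continuous invariant measure of the induced map. The Lorenz flow with its SRB measure is a factor of the corresponding suspension. Bounded distortion gives (F1), and (L3) is (F2). It remains to prove (F3). It is enough to do so for typical pasts and futures, since $R$ and $S_t$ then extend to all sequences by uniform continuity.

Suppose first that $a_i=a_i'$ for all $i\ge-m$. The coded points lie on one strong stable leaf, at distance at most $Ce^{-cm}$. They have the same return times, and their orbits converge exponentially. So their integrals differ by at most $Ce^{-cm}$.

Suppose next that $a_i=a_i'$ for all $i\le n$. The coded points $y,y'$ lie on one unstable curve and in one cylinder. Let $y_i,y_i'$ be their successive returns to the section. Let $0=s_0<\dots<s_N=R_n(a)$ be the return times of $y$, and put $\Delta_i=|\bar y_i-\bar y_i'|\asymp|y_i-y_i'|$. For $i<N$, (L2) gives $\Delta_i\le C\min(|\bar y_i|,|\bar y_i'|)^2$. With (L1) this yields
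\[
|\mathfrak t(\bar y_i)-\mathfrak t(\bar y_i')|\le C\Delta_i^{c},\qquad \Delta_i\le Ce^{-c(s_{i+1}-s_i)}\Delta_{i+1}.
\]
Thus $\Delta_i\le2C^{N-i}e^{-c(s_N-s_i)}$. A weighted geometric mean with the bound $\Delta_i\le C\lambda^{N-i}$ gives $\Delta_i\le Ce^{-c(s_N-s_i)}$, with a smaller $c$. By (L2) we also have $s_{i+1}-s_i\le C(N-i)\le C(1+s_N-s_{i+1})$. Decreasing $c$ again, we obtain
\begin{equation}\label{eq:lorenzdistance}
\Delta_i+\Delta_{i+1}\le Ce^{-c(s_N-s_i)}\qquad(0\le i<N).
\end{equation}

Now compare the passages from $y_i$ to $y_{i+1}$ and from $y_i'$ to $y_{i+1}'$. Related estimates of passage integrals are used in \cite{BM}. Let $t$ be at most half of the shorter passage time. Since the origin is hyperbolic, both orbits are within $Ce^{-ct}$ of it at time $t$ after the start. By Gronwall's lemma, their distance is therefore at most $C\min(e^{-ct},e^{Ct}\Delta_i)$. The integral of this bound over $t\ge0$ is at most $C\Delta_i^c$.

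The same argument applies backward in time from $y_{i+1}$ and $y_{i+1}'$. The unmatched middle piece has length $|\mathfrak t(\bar y_i)-\mathfrak t(\bar y_i')|$. Hence the passage times, and all partial integrals of a Lipschitz observable, differ by at most $C(\Delta_i+\Delta_{i+1})^c$. Sum over the passages begun by time $t$ and use \eqref{eq:lorenzdistance}. The result is $Ce^{-c(R_n(a)-t)}$, as required.

For a general pair in (F3), pass through the sequence with the past of $a'$ and the future of $a$.\qed

\begin{thebibliography}{99}
\bibitem{Hasselmann} K. Hasselmann, Stochastic climate models. Part I. Theory, Tellus \textbf{28}, 473 (1976).
\bibitem{MS} I. Melbourne and A. M. Stuart, A note on diffusion limits of chaotic skew-product flows, Nonlinearity \textbf{24}, 1361 (2011).
\bibitem{ANR} P. Ashwin, J. Newman and R. R\"omer, Contrasting chaotic and stochastic forcing: tipping windows and attractor crises, arXiv:2405.11680.
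\bibitem{DRBK} J. Deser, R. R\"omer, N. Boers and C. Kuehn, Chaotic Kramers' law: Hasselmann's program and AMOC tipping, arXiv:2505.18904.
\bibitem{FW} M. I. Freidlin and A. D. Wentzell, \emph{Random Perturbations of Dynamical Systems}, 3rd ed. (Springer, 2012).
\bibitem{BGTV} F. Bouchet, T. Grafke, T. Tangarife and E. Vanden-Eijnden, Large deviations in fast-slow systems, J. Stat. Phys. \textbf{162}, 793 (2016).
\bibitem{Kifer} Y. Kifer, Large deviations and adiabatic transitions for dynamical systems and Markov processes in fully coupled averaging, Mem. Amer. Math. Soc. \textbf{201}, no. 944 (2009).
\bibitem{Kushner} H. J. Kushner, Robustness and approximation of escape times and large deviations estimates for systems with small noise effects, SIAM J. Appl. Math. \textbf{44}, 160 (1984).
\bibitem{Bakhtin} V. I. Bakhtin, Cram\'er asymptotics in the averaging method for systems with fast hyperbolic motions, Proc. Steklov Inst. Math. \textbf{244}, 58 (2004).
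\bibitem{DL} J. De Simoi and C. Liverani, Limit theorems for fast-slow partially hyperbolic systems, Invent. Math. \textbf{213}, 811 (2018).
\bibitem{WG} J. Wouters and G. A. Gottwald, Edgeworth expansions for slow-fast systems with finite time-scale separation, Proc. R. Soc. A \textbf{475}, 20180358 (2019).
\bibitem{SJ} E. V. Sukhorukov and A. N. Jordan, Stochastic dynamics of a Josephson junction threshold detector, Phys. Rev. Lett. \textbf{98}, 136803 (2007).
\bibitem{Ankerhold} J. Ankerhold, Detecting charge noise with a Josephson junction: a problem of thermal escape in presence of non-Gaussian fluctuations, Phys. Rev. Lett. \textbf{98}, 036601 (2007).
\bibitem{BDS} L. Billings, M. I. Dykman and I. B. Schwartz, Thermally activated switching in the presence of non-Gaussian noise, Phys. Rev. E \textbf{78}, 051122 (2008).
\bibitem{BR} F. Bouchet and J. Reygner, Generalisation of the Eyring--Kramers transition rate formula to irreversible diffusion processes, Ann. Henri Poincar\'e \textbf{17}, 3499 (2016).
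\bibitem{Nectoux} B. Nectoux, The Eyring--Kramers formula for non-Gibbsian diffusions in a double-well potential, arXiv:2612.22087.
\bibitem{PSV} G. C. Papanicolaou, D. Stroock and S. R. S. Varadhan, Martingale approach to some limit theorems, in \emph{Duke Turbulence Conference}, Duke Univ. Math. Ser. III (1977).
\bibitem{AD} J. Aaronson and M. Denker, Local limit theorems for partial sums of stationary sequences generated by Gibbs--Markov maps, Stoch. Dyn. \textbf{1}, 193 (2001).
\bibitem{RY} L. Rey-Bellet and L.-S. Young, Large deviations in non-uniformly hyperbolic dynamical systems, Ergodic Theory Dynam. Systems \textbf{28}, 587 (2008).
\bibitem{HV} M. Heymann and E. Vanden-Eijnden, The geometric minimum action method: a least action principle on the space of curves, Comm. Pure Appl. Math. \textbf{61}, 1052 (2008).
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order} (Springer, 2001).
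\bibitem{CL} L. A. Caffarelli and W. Littman, Representation formulas for solutions to $\Delta u-u=0$ in $\R^n$, in \emph{Studies in Partial Differential Equations}, MAA Stud. Math. \textbf{23}, 249 (1982).
\bibitem{Wood} R. A. Wood, J. M. Rodr\'iguez, R. S. Smith, L. C. Jackson and E. Hawkins, Observable, low-order dynamical controls on thresholds of the Atlantic meridional overturning circulation, Clim. Dyn. \textbf{53}, 6815 (2019).
\bibitem{Alkhayuon} H. Alkhayuon, P. Ashwin, L. C. Jackson, C. Quinn and R. A. Wood, Basin bifurcations, oscillatory instability and rate-induced thresholds for Atlantic meridional overturning circulation in a global oceanic box model, Proc. R. Soc. A \textbf{475}, 20190051 (2019).
\bibitem{Bowen} R. Bowen, \emph{Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms}, Lecture Notes in Math. \textbf{470} (Springer, 1975).
\bibitem{Tucker} W. Tucker, A rigorous ODE solver and Smale's 14th problem, Found. Comput. Math. \textbf{2}, 53 (2002).
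\bibitem{AMV} V. Ara\'ujo, I. Melbourne and P. Varandas, Rapid mixing for the Lorenz attractor and statistical limit laws for their time-1 maps, Comm. Math. Phys. \textbf{340}, 901 (2015).
\bibitem{AM} V. Ara\'ujo and I. Melbourne, Exponential decay of correlations for nonuniformly hyperbolic flows with a $C^{1+\alpha}$ stable foliation, including the classical Lorenz attractor, Ann. Henri Poincar\'e \textbf{17}, 2975 (2016).
\bibitem{BM} P. B\'alint and I. Melbourne, Statistical properties for flows with unbounded roof function, including the Lorenz attractor, J. Stat. Phys. \textbf{172}, 1101 (2018).
\end{thebibliography}

\end{document}
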